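# Nonlinear stability of Type IV singularities with canonical and ghost scalar fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Type IV singularities can be crossed stably in the full Einstein–scalar theory, with no symmetry imposed on the perturbations. Every flat expansion history with absolutely continuous $\dot H$ is realized by one canonical and one ghost field so that all nearby solutions pass uniquely through each singularity, display it on a spacelike hypersurface with unchanged exponent, and repeat the phantom-divide crossings. For a class of accelerating futures, including singular inflation followed by a Big Rip, the stability is global in time. The main tool is a well-posedness theorem for potentials whose slope is merely integrable. It also establishes the stability of the singular inflation of Barrow and Graham. Finally, we construct a Type IV singularity with Hölder continuous $\dot H$ at which linear perturbations blow up.

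## 1 Introduction

Recent observations favour an evolving dark energy whose equation of state may have crossed the phantom divide $w=-1$ [1]. A single minimally coupled scalar cannot make this crossing stably [2]. The simplest alternative uses one canonical and one ghost field [3], and such a pair can be reconstructed from a prescribed expansion history, linking inflation to late-time acceleration [4].

These histories may contain finite-time singularities [5, 6]. The mildest are of Type IV, where the curvature is finite but one of its derivatives is not. Barrow and Graham [7] found them in Friedmann universes with fractional power-law potentials, and the potentials that produce them were classified in [8]. Nojiri, Odintsov, Oikonomou and Saridakis [9] incorporated them in two-field models. They argued that the second field removes the instability at the phantom divide, and they built a universe with a Type IV singularity during inflation and a Big Rip at its end.

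The evidence for stability is limited. The analyses of two-field models in [9–11] are linear and concern the homogeneous dynamics. Barrow and Lip [12] treated linear inhomogeneous perturbations of sudden singularities, and Barrow, Cotsakis and Tsokaros [13] gave a formal series solution with no equation of state imposed. On this basis Barrow and Graham expected their singularities to be stable, and they asked how the evolution continues beyond them. Nonlinear stability theorems such as [14] assume a smooth potential. For the strongest Type IV singularities the force $\partial V/\partial\phi$ is unbounded, so even the usual local existence theorem does not apply.

The purpose of this paper is to settle the nonlinear problem. We show that the Einstein–scalar equations are well posed across a singular value of a field, provided that the field has a timelike gradient and the force is integrable in that field. We then give a two-field reconstruction that always meets these conditions. It covers every history with locally absolutely continuous $\dot H$, and hence every Type IV exponent. To our knowledge, no nonlinear stability theorem without symmetry was previously available for the passage through these singularities.

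Several tools are borrowed. A scalar field has served as a clock for smooth potentials in [15–17], and [16] symmetrizes frame equations by adding constraints. Interpolation between a growing high norm and a controlled low norm is used as in [18]. Our unstable example adapts the resonance mechanism of Colombini, De Giorgi and Spagnolo [19]. The new observation is that, in clock time, the singular force becomes an integrable lower-order coefficient and is never differentiated in its singular direction.

The plan is as follows. Section 2 explains why the model of [9] needs to be changed and develops the general theory. Section 3 contains the reconstruction, the Big Rip scenario and the Barrow–Graham model. Section 4 presents the unstable example, and section 5 concludes.

## 2 Scalar-tensor gravity: general theory

We set $8\pi G=1$ and consider

$$S=\int d^4x\sqrt{-g}\left[\frac R2-\frac\sigma2(\nabla\phi)^2-\frac{\sigma'}2(\nabla\chi)^2-V(\phi,\chi)\right],\qquad \sigma,\sigma'=\pm1, \tag{2.1}$$

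where a negative sign denotes a ghost. The field equations are

$$R_{\mu\nu}=\sigma\,\partial_\mu\phi\,\partial_\nu\phi+\sigma'\partial_\mu\chi\,\partial_\nu\chi+Vg_{\mu\nu},\qquad \sigma\Box\phi=V_\phi,\qquad \sigma'\Box\chi=V_\chi . \tag{2.2}$$

Space is the torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. For the flat Friedmann–Robertson–Walker (FRW) metric $-dt^2+a(t)^2d\mathbf x^2$, with $H=\dot a/a$,

$$\sigma\dot\phi^2+\sigma'\dot\chi^2=-2\dot H,\qquad V=3H^2+\dot H . \tag{2.3}$$

Singularities at a finite time $t_s$ are classified as follows [5].

- Type I (Big Rip): $a$, the density and the pressure diverge.
- Type II: only the pressure diverges.
- Type III: the density and the pressure diverge at finite $a$.
- Type IV: all three are finite, but a higher derivative of $H$ diverges.

We say that a Type IV singularity has *order* $k\ge0$ if, near $t_s$, $H$ is $C^{k+1}$ and is smooth for $t\neq t_s$, while $H^{(k+2)}$ is unbounded.

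### 2.1 Singular evolution with fields at rest: loss of uniqueness

Section 2.2 of [9] realizes $H=c_0+b_0(t_s-t)^\alpha$ by the solution $\phi=\chi=t$ of a model with kinetic functions

$$\omega(\phi)=2\left[b_0\alpha(t_s-\phi)^{\alpha-1}+\sqrt{b_0\alpha(t_s-\phi)^{\alpha-1}}\right],\qquad \eta(\chi)=-2\sqrt{b_0\alpha(t_s-\chi)^{\alpha-1}}$$

in place of $\sigma,\sigma'$. The potential is $V=3\tilde f^2+\tilde f_\phi+\tilde f_\chi$, where $\tilde f_\phi=-\omega/2$, $\tilde f_\chi=-\eta/2$ and $\tilde f(t,t)=H(t)$.

Introduce normalized fields by $d\phi_c=\sqrt\omega\,d\phi$ and $d\chi_c=\sqrt{-\eta}\,d\chi$. Their velocities vanish like $(t_s-t)^{(\alpha-1)/4}$, and

$$\frac{\partial V}{\partial\phi_c}=-3\tilde f\sqrt\omega-(\sqrt\omega)',\qquad \frac{\partial V}{\partial\chi_c}=3\tilde f\sqrt{-\eta}+(\sqrt{-\eta})' .$$

For $\alpha>5$, which includes the hilltop regime $\alpha\gg1$ of [9], both forces also vanish at $t_s$. The fields therefore arrive at rest at a critical point of $V$. They may remain there, with $H=c_0$, and this gives a second solution with the same initial data.

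The reconstructed solution is thus not determined by its data, and so it cannot be stable. The remedy is to place the singularity in a field that keeps moving.

### 2.2 Singular evolution with a moving field: the equations in clock time

We use $\phi$ as the time coordinate and write

$$ds^2=-N^2d\phi^2+h_{ij}\,dx^idx^j .$$

This form is available near any compact level set of $\phi$ on which $\nabla\phi$ is timelike.

We call $V$ *admissible* on a compact interval $\mathcal I$ if

$$V(\phi,\chi)=V(\phi_0,\chi)+\int_{\phi_0}^\phi V_\phi(\phi',\chi)\,d\phi',\qquad V_\phi\in L^1\big(\mathcal I;C^j([-B,B])\big)\ \text{ for all } j,B, \tag{2.4}$$

with $V(\phi_0,\cdot)$ smooth. For example, $|\phi|^n$ is admissible for every $n>0$.

Let $e_0=N^{-1}\partial_\phi$, and let $e_I=e_I^i\partial_i$ be an orthonormal spatial frame, Fermi propagated along $e_0$. Define

$$K_{IJ}=g(\nabla_{e_I}e_0,e_J),\quad \theta=K_{II},\quad \gamma_{IJL}=g(\nabla_{e_I}e_J,e_L),\quad b_J=\gamma_{CJC},$$

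$$q_I=e_I\ln N,\qquad v=e_0\chi,\qquad \xi_I=e_I\chi .$$

Here $K$ is symmetric and $\gamma_{IJL}=-\gamma_{ILJ}$. We write $D$ for the spatial covariant derivative. The spatial Ricci tensor and its trace are

$$S_{IJ}=e_C\gamma_{IJC}-e_Ib_J+\gamma*\gamma,\qquad S_{II}=-2e_Cb_C+\gamma*\gamma,$$

where $*$ denotes a bilinear expression with constant coefficients. We also have $[e_0,e_I]=q_Ie_0-K_{IJ}e_J$.

Since $\Box\phi=N^{-1}(e_0\ln N-\theta)$, the two scalar equations and the spatial Einstein equations read

$$e_0\ln N=\theta+\sigma NV_\phi, \tag{2.5}$$

$$e_0v=D_I\xi_I+q_I\xi_I-\theta v-\sigma'V_\chi, \tag{2.6}$$

$$e_0K_{IJ}=-\theta K_{IJ}-S_{IJ}+D_Iq_J+q_Iq_J+\sigma'\xi_I\xi_J+V\delta_{IJ}. \tag{2.7}$$

The remaining Einstein equations are the constraints

$$\begin{aligned}\mathcal H&\equiv S_{II}+\theta^2-|K|^2-\sigma N^{-2}-\sigma'(v^2+|\xi|^2)-2V=0,\\ \mathcal M_J&\equiv D_CK_{CJ}-e_J\theta-\sigma'v\,\xi_J=0 .\end{aligned} \tag{2.8}$$

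The commutator, applied to $x^i$, $\chi$ and $\ln N$, gives

$$e_0e_I^i=-K_{IJ}e_J^i,\qquad e_0\xi_I=e_Iv+vq_I-K_{IJ}\xi_J, \tag{2.9}$$

$$e_0q_I=e_I\theta+\theta q_I-K_{IJ}q_J+\sigma N(2V_\phi q_I+V_{\phi\chi}\xi_I). \tag{2.10}$$

Equating $g(R(e_0,e_I)e_J,e_L)$ with its Codazzi expression gives

$$e_0\gamma_{IJL}=D_JK_{LI}-D_LK_{JI}-K_{IC}\gamma_{CJL}+q_JK_{IL}-q_LK_{IJ}. \tag{2.11}$$

Because $e_I\phi=0$, the derivative $V_{\phi\phi}$ does not occur in (2.10). The singular terms $V_\phi$ and $V_{\phi\chi}$ appear only in (2.5) and (2.10). They appear linearly, and they multiply no derivative of the unknowns

$$U=(e_I^i,\ \ln N,\ \chi,\ K_{IJ},\ \gamma_{IJL},\ q_I,\ v,\ \xi_I).$$

By *clock data* we mean smooth $(h,K,N,\chi,v)$ on a level set of $\phi$, with $N>0$, satisfying (2.8), together with an orthonormal frame. Near an FRW solution we take $e=h^{-1/2}$. A *clock solution* is one for which $U$ is absolutely continuous in $\phi$ with values in every Sobolev space $H^s(\mathbb T^3)$, and the equations hold for almost every $\phi$.

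Clock data without symmetry are plentiful. For instance, take any $h$ and $v$ near their FRW values, $K=Hh$ and $\chi$ constant, and solve $\mathcal H=0$ algebraically for $N$.

We now make the system symmetric hyperbolic. Symmetrize (2.7) in $I,J$ and add $\frac12\delta_{IJ}\mathcal H$ to it. Add $\mathcal M_I$ to (2.10), and add $\delta_{IL}\mathcal M_J-\delta_{IJ}\mathcal M_L$ to (2.11). Up to terms without derivatives of $U$, the result is

$$\begin{aligned}
e_0K_{IJ}&\simeq-e_C\gamma_{(IJ)C}+e_{(I}b_{J)}+e_{(I}q_{J)}-\delta_{IJ}e_Cb_C,\\
e_0\gamma_{IJL}&\simeq e_JK_{LI}-e_LK_{JI}+\delta_{IL}(e_CK_{CJ}-e_J\theta)-\delta_{IJ}(e_CK_{CL}-e_L\theta),\\
e_0q_I&\simeq e_CK_{CI},\qquad e_0v\simeq e_I\xi_I,\qquad e_0\xi_I\simeq e_Iv .
\end{aligned}$$

Write the right-hand sides as $L^Ce_CU$. The constant matrices $L^C$ have zero rows and columns for $e_I^i$, $\ln N$ and $\chi$. Use the Euclidean inner product on $U$, with weight $\frac12$ on the components of $\gamma$. For any vector $X$, substitution gives

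$$\langle U',X_CL^CU\rangle=\mathcal B(U',U)+\mathcal B(U,U'),$$

$$\mathcal B(U',U)=K'_{IJ}\,(X_Iq_J+X_Ib_J-X_C\gamma_{IJC})-\theta'X_Cb_C+v'X_C\xi_C .$$

Hence the $L^C$ are symmetric, for either sign of $\sigma$ and $\sigma'$.

In summary, every clock solution satisfies

$$\partial_\phi U=A^i(U)\,\partial_iU+F(\phi,U),\qquad A^i=Ne^i_CL^C . \tag{2.12}$$

The $A^i$ are symmetric, smooth and independent of $V$. The function $F$ is smooth in $U$, and on bounded sets each of its $U$-derivatives is bounded by an integrable function of $\phi$.

### 2.3 Passage through the singularity

We shall construct solutions by approximation, using the following standard result [20].

**(S)** *For smooth $V$, smooth data on $\mathbb T^3$ satisfying the constraints have a smooth development, unique up to isometry. If such data converge in $C^\infty$ to those of a smooth solution on a compact slab, then their developments eventually contain that slab and converge there in $C^\infty$, in suitable coordinates.*

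Its proof in wave gauge is unaffected by the number of fields or by $\sigma,\sigma'$, which multiply only lower-order terms.

**Estimates.** Let $s\ge3$ be an integer, and suppose that the solutions under consideration have spatial $C^1$ norm at most $B$. Put

$$m_s(\phi)=1+\|V_\phi(\phi,\cdot)\|_{C^{s+2}([-B,B])}\in L^1(\mathcal I).$$

Apply up to $s$ spatial derivatives to (2.12), integrate by parts using the symmetry of $A^i$, and use the Moser product and commutator inequalities [21]. Spatial derivatives do not act on the explicit $\phi$-dependence of $F$, so

$$\Big|\frac d{d\phi}\|U\|_{H^s}\Big|\le C\,m_s\,(1+\|U\|_{H^s}). \tag{2.13}$$

Here $C$ depends on $s$, $B$ and the $C^{s+2}$ norm of $V$ in $\chi$. If $\tilde U$ solves (2.12) with $\tilde F$ in place of $F$, subtraction gives

$$\Big|\frac d{d\phi}\|U-\tilde U\|_{L^2}\Big|\le C\,m_3\|U-\tilde U\|_{L^2}+C\sup_{|U|\le B}|F-\tilde F| . \tag{2.14}$$

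If $\bar U$ is a solution independent of $x$, then

$$\partial_\phi(U-\bar U)=A^i(U)\,\partial_i(U-\bar U)+F(\phi,U)-F(\phi,\bar U),$$

and the same calculation gives

$$\Big|\frac d{d\phi}\|U-\bar U\|_{H^s}\Big|\le C\,m_s\|U-\bar U\|_{H^s}. \tag{2.15}$$

**Smooth potentials.** By (S), clock data have a smooth development. Near the initial slice $\nabla\phi$ is timelike, and the flow of $\nabla\phi/(\nabla\phi)^2$ puts the development in clock form.

Suppose that $\|U\|_{C^1}$ stays bounded as $\phi\to\phi_*$. By (2.13) and (2.12), $U$ has a limit in every $H^s$. The frame stays nondegenerate, because $\partial_\phi\det e=-N\theta\det e$. The limit therefore consists of clock data, and (S) continues the solution past $\phi_*$. The joined solution is smooth by (2.12).

**Admissible potentials.** Extend $V_\phi$ by zero outside $\mathcal I$, mollify it in $\phi$ on the scale $\nu$, and define $V^\nu$ by (2.4). Then $V^\nu$ is smooth and $V^\nu(\phi_0,\cdot)=V(\phi_0,\cdot)$. Consequently the *same* data satisfy the constraints for every $\nu$.

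As $\nu\to0$, $V^\nu\to V$ uniformly and $V^\nu_\phi\to V_\phi$ in $L^1$, with all $\chi$-derivatives. The corresponding functions $m_s^\nu$ are therefore uniformly integrable.

By (2.13) with $s=3$ and the embedding $H^3\subset C^1$, the smooth solutions $U^\nu$ exist and are bounded in $H^3$ on a common interval. Its length depends only on $V$ and on the $H^3$ norm of the data. On this interval (2.13) bounds every $H^s$ norm uniformly in $\nu$.

By (2.14) the family $U^\nu$ is Cauchy in $L^2$, uniformly in $\phi$. By interpolation it is Cauchy in every $H^s$. The constraints, the definitions of $\gamma,q,\xi$ and the integrated forms of (2.5)–(2.7) and (2.9)–(2.11) all pass to the limit, as does $\partial_\phi\chi=Nv$. The limit is thus a clock solution.

Uniqueness follows from (2.14) with $\tilde F=F$. While $\|U\|_{C^1}$ is bounded, (2.13) bounds $\|U\|_{H^3}$, so the construction can be repeated with a fixed step. Where $V$ is smooth, differentiating (2.12) shows that $U$ is smooth.

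Finally, apply Gronwall's inequality to (2.15). With $s=3$ it keeps small perturbations in a fixed $C^1$ ball, and it then controls every higher norm. We have proved the following.

**Theorem 1.** *Let $V$ be admissible on $\mathcal I$, and let $\phi_0\in\mathcal I$.*

*(i) Any clock data at $\phi_0$ determine a unique local clock solution. It continues in both directions within $\mathcal I$ as long as $\|U\|_{C^1}$ is bounded, and it is smooth on every $\phi$-interval on which $V$ is smooth.*

*(ii) Let $\bar U$ be a clock solution on $\mathcal I$ that is independent of $x$. If $\|U-\bar U\|_{H^3}$ is sufficiently small at $\phi_0$, then $U$ exists on all of $\mathcal I$, and for every $s\ge3$*

$$\sup_{\mathcal I}\|U-\bar U\|_{H^s}\le C_s\,\|(U-\bar U)(\phi_0)\|_{H^s}.$$

Part (i) needs no smallness, and $\phi_0$ may itself be a singular value of the potential.

Starting on a level set of $\phi$ is no restriction if $V$ is smooth near the initial value. Indeed, let general data converge smoothly to the background data. By (S), their developments converge on a short slab. By the implicit function theorem, a fixed level set of $\phi$ inside the slab is a graph that converges smoothly to a background slice. The induced clock data then converge in $C^\infty$, and part (ii) applies.

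### 2.4 Singular versus regular quantities

We next show that inhomogeneities neither remove the singularity nor strengthen it. Suppose that near $\phi_s$ the admissible potential is $C^k$ in $\phi$, together with all its $\chi$-derivatives, and is smooth for $\phi\ne\phi_s$. Let $\mathcal C^j$ denote the functions that are $C^j$ in $\phi$ with values in $C^\infty(\mathbb T^3)$.

We know that $U\in\mathcal C^0$. If $U\in\mathcal C^j$ with $j<k$, the right-hand side of (2.12) is in $\mathcal C^j$, so $U\in\mathcal C^{j+1}$. Hence $U\in\mathcal C^k$. The equations for $\chi$, $v$ and $\xi$ do not contain $V_\phi$, so these variables are in $\mathcal C^{k+1}$.

The force also cancels from the equation for $\rho_\phi=\frac\sigma2N^{-2}+V$. By (2.5),

$$e_0\rho_\phi=-\sigma\theta N^{-2}+V_\chi v,$$

so $\rho_\phi\in\mathcal C^{k+1}$. The trace of (2.2) can be written as

$$R=6V-2\rho_\phi+\sigma'(|\xi|^2-v^2), \tag{2.16}$$

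and therefore $R-6V\in\mathcal C^{k+1}$.

The Gauss and Codazzi equations, together with $R_{IJ}=\sigma'\xi_I\xi_J+V\delta_{IJ}$, express the whole Riemann tensor through $U$, its spatial derivatives and $V$. Its frame components are thus in $\mathcal C^k$, as are the connection coefficients $K,\gamma,q$.

The operators $e_I$ preserve $\mathcal C^j$ for $j\le k$, while $e_0$ lowers $j$ by one. In $\nabla^{k+1}R$ every term is therefore continuous, except $N^{-k-1}\partial_\phi^{k+1}R$ in the component along $e_0,\dots,e_0$. By (2.16) and $\chi\in\mathcal C^{k+1}$, this term equals $6N^{-k-1}\partial_\phi^{k+1}V$ plus a continuous function. This proves:

**Theorem 2.** *Under these assumptions, every clock solution is smooth on both sides of the spacelike hypersurface $\phi=\phi_s$. The Riemann tensor and its first $k$ covariant derivatives have continuous frame components across it, and*

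$$\nabla^{k+1}R=6\,(\partial_\phi^{k+1}V)\,d\phi^{\otimes(k+1)}+\text{a tensor with continuous frame components}. \tag{2.17}$$

Since $d\phi$ is nonzero on every causal vector, a divergence of $\partial_\phi^{k+1}V$ is seen by every observer who crosses the hypersurface. No singularity propagates to its future.

## 3 Two-field scalar-tensor gravity: reconstruction and examples

### 3.1 General histories with Type IV singularities and phantom crossings

Let $H(t)$ be given on $[t_0,t_+)$, with $\dot H$ locally absolutely continuous. We impose no sign condition on $H$ or $\dot H$, so bounces are allowed, and a singularity may coincide with a phantom crossing.

Take $\sigma'=-\sigma$, with either sign of $\sigma$. Two-field reconstruction leaves one function free [4, 22], and we use this freedom to keep $\phi$ moving. Choose a smooth function $\bar\chi(t)$ with $\dot{\bar\chi}^2>2\sigma\dot H$, and define

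$$\dot{\bar\phi}=\sqrt{\dot{\bar\chi}^2-2\sigma\dot H}>0 . \tag{3.1}$$

Let $t(\phi)$ be the inverse of $\bar\phi(t)$, and set

$$V(\phi,\chi)=\Big[3H^2+\dot H+\sigma\big(\ddot{\bar\chi}+3H\dot{\bar\chi}\big)(\chi-\bar\chi)\Big]_{t=t(\phi)} . \tag{3.2}$$

Since $t(\phi)$ is a $C^1$ diffeomorphism, $V$ is admissible on compact intervals.

The fields $(\bar\phi,\bar\chi)$ satisfy (2.3) and the $\chi$ equation by construction. Differentiating $\frac\sigma2(\dot{\bar\phi}^2-\dot{\bar\chi}^2)+V=3H^2$ and using these equations gives

$$\dot{\bar\phi}\left[\sigma\big(\ddot{\bar\phi}+3H\dot{\bar\phi}\big)+V_\phi\right]=0$$

almost everywhere, which is the $\phi$ equation. We thus have a clock solution $\bar U$ with $\bar N=1/\dot{\bar\phi}$, and Theorem 1 applies to it.

At a Type IV singularity of order $k$, the function $t(\phi)$ is $C^{k+1}$. Every term of (3.2) is then $C^{k+1}$, except $\dot H(t(\phi))$, which is $C^k$. Hence

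$$\partial_\phi^{k+1}V=\bar N^{k+1}H^{(k+2)}+\text{continuous terms},$$

and Theorem 2 applies.

The density and mean pressure measured along $e_0$ satisfy

$$\rho+p=\sigma N^{-2}+\sigma'\big(v^2+\tfrac13|\xi|^2\big).$$

This is a smooth function of $U$, and it equals $-2\dot H$ on the background. Collecting these facts, we obtain the main result.

**Theorem 3.** *Let $\dot H$ be locally absolutely continuous. The model (3.1)–(3.2), with one canonical and one ghost field, realizes $H(t)$. Fix $t_1<t_+$. All clock data at a sufficiently small $H^3$ distance $\delta$ from the background have a unique solution for $t_0\le t(\phi)\le t_1$, with the following properties.*

*(i) It stays within $O(\delta)$ of the background in $H^3$.*

*(ii) Each Type IV singularity of order $k$ in $(t_0,t_1)$ persists on the spacelike hypersurface $t(\phi)=t_s$. The curvature and its first $k$ derivatives are continuous there, and*

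$$\nabla^{k+1}R=6\,H^{(k+2)}(t(\phi))\,\big(dt(\phi)\big)^{\otimes(k+1)}+\text{continuous terms}.$$

*(iii) $\rho+p=-2\dot H(t(\phi))+O(\delta)$ uniformly. If $\dot H$ has opposite signs at two times, then for small $\delta$ the quantity $\rho+p$ changes sign on every causal curve joining the corresponding slices.*

As an example, take the family considered in [9],

$$H=f_1(t)+f_2(t)\,|t_s-t|^\alpha,$$

with $f_1,f_2$ smooth, $f_2(t_s)\ne0$ and $\alpha>1$ not an integer. The odd branch $\operatorname{sgn}(t_s-t)|t_s-t|^\alpha$ is equally allowed. Here $\ddot H$ is locally integrable and $k=\lfloor\alpha\rfloor-1$.

Along any $C^1$ timelike curve, $t(\phi)$ has a continuous positive derivative with respect to proper time. By (ii), the component of $\nabla^{k+1}R$ along the curve diverges as the power $\alpha-k-2$ of the proper time to the crossing. This is exactly the background exponent.

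### 3.2 Singular inflation followed by a Big Rip

We now extend the stability up to $t_+$. Define

$$\epsilon=-\frac{\dot H}{H^2},\qquad \beta=\frac{\ddot H}{H\dot H}.$$

Assume that near $t_+$ the function $H$ is smooth and positive, that $\dot H\ne0$, and that for some $c>0$

$$a\to\infty,\qquad \epsilon,\beta\ \text{are bounded},\qquad 1-\epsilon\ge c,\qquad 3+\epsilon+\beta\ge c . \tag{3.3}$$

Choose $\sigma$ so that $\sigma\dot H<0$ near $t_+$. We can then take $\bar\chi$ constant at late times. There $V$ is independent of $\chi$, and

$$\bar N^{-2}=2\sigma\epsilon H^2,\qquad V=(3-\epsilon)H^2,\qquad \sigma\bar NV_\phi=-\big(3+\tfrac\beta2\big)H . \tag{3.4}$$

In what follows, $a$ and $H$ are the background functions evaluated at $t(\phi)$. Put $\tau=\ln a$ and $\lambda=1/(aH)$, so that $d\ln\lambda/d\tau=-(1-\epsilon)\le-c$. Introduce the variables

$$N=\bar Ne^n,\qquad K=H(\mathbb 1+\mathcal K),\qquad (\gamma,q,v,\xi)=H(\Gamma,Q,\Pi,\Xi),\qquad e=a^{-1}(\mathbb 1+w),$$

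and let $u=(n,\mathcal K,\Gamma,Q,\Pi,\Xi)$. Since $\partial_\tau=e^nH^{-1}e_0$, the system (2.12) becomes

$$\begin{aligned}\partial_\tau u&=\lambda e^n(\mathbb 1+w)^i_CL^C\partial_iu+G(\tau,u),\\ \partial_\tau w&=\big[\mathbb 1-e^n(\mathbb 1+\mathcal K)\big](\mathbb 1+w).\end{aligned} \tag{3.5}$$

By (3.4), $G$ is a polynomial in $u$ and $e^{\pm n}$ with bounded coefficients, and $G(\tau,0)=0$. The field $\chi$ itself decouples and is recovered from $\partial_\phi\chi=Nv$.

**The high norm.** Let $Z=\|(u,w)\|_{H^s}$. The linear part of the undifferentiated terms in (3.5) is a bounded matrix independent of $x$, so it commutes with spatial derivatives. The Moser inequalities control the remaining terms. As long as $\lambda\le1$ and $\|(u,w)\|_{C^1}\le1$, we obtain

$$\frac{dZ}{d\tau}\le\big(\Lambda_0+C_s\|(u,w)\|_{C^1}\big)Z, \tag{3.6}$$

where $C_s\ge1$ and $\Lambda_0\geq 0$ is *independent of $s$*.

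**The low norm.** Let $\mathcal R$ denote any term bounded pointwise by $C(|u|^2+\lambda|\partial u|)$. Write $\mathcal K=\kappa\mathbb 1+\Sigma$ with $\Sigma$ traceless. The definition of $q$ gives $Q=\mathcal R$. The constraint $\mathcal H=0$ reads

$$6(1+\kappa)^2=2\epsilon e^{-2n}+6-2\epsilon+\mathcal R,$$

so that

$$Q=\mathcal R,\qquad 3\kappa=-\epsilon n+\mathcal R . \tag{3.7}$$

Equation (2.5) becomes

$$\partial_\tau n=3e^n(1+\kappa)-\big(3+\tfrac\beta2\big)e^{2n}+\tfrac\beta2=3\kappa-(3+\beta)n+\mathcal R .$$

We combine this with (3.7), and use (2.6), (2.9), (2.11) and the traceless part of (2.7). Noting that $D_JK_{LI}=HD_J\mathcal K_{LI}$, we find

$$\begin{aligned}\partial_\tau n&=-(3+\epsilon+\beta)\,n+\mathcal R,\\ \partial_\tau(\Sigma,\Pi)&=-(3-\epsilon)(\Sigma,\Pi)+\mathcal R,\\ \partial_\tau(\Gamma,\Xi)&=-(1-\epsilon)(\Gamma,\Xi)+\mathcal R .\end{aligned} \tag{3.8}$$

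By (3.3), each damping rate is at least $c$.

**Closing the estimates.** Put $\mu=c/2$ and $\Lambda=\Lambda_0+1$. The Gagliardo–Nirenberg inequality gives

$$\|u\|_{C^1}\le C'_s\,\|u\|_\infty^{1-\vartheta}\|u\|_{H^s}^{\vartheta},\qquad \vartheta=\frac1{s-3/2}.$$

Fix $s\ge3$ so large that $\vartheta(\Lambda+\mu)\le\mu/2$.

Start at a late time $\tau_*$, and write $T=\tau-\tau_*$ and $\delta_*=Z(\tau_*)$. For a constant $M\ge1$, assume on some interval that

$$\|u\|_\infty\le M\delta_*e^{-\mu T},\qquad C_s\|(u,w)\|_{C^1}\le1 . \tag{3.9}$$

Then (3.6) gives $Z\le\delta_*e^{\Lambda T}$. Interpolation, followed by integration of the $w$ equation, gives

$$\|u\|_{C^1}\le C'_sM\delta_*e^{-\mu T/2},\qquad \|w\|_{C^1}\le C''_sM\delta_* . \tag{3.10}$$

Since $\lambda\le\lambda(\tau_*)e^{-2\mu T}$, it follows that

$$|\mathcal R|\le C\big[M^2\delta_*+\lambda(\tau_*)C'_sM\big]\delta_*e^{-\mu T}.$$

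Integrating (3.8) and using (3.7), we arrive at

$$\|u\|_\infty\le C_1\big[1+M^2\delta_*+\lambda(\tau_*)C'_sM\big]\delta_*e^{-\mu T},$$

with $C_1\ge1$ independent of $M$ and $\tau_*$.

Choose $M=6C_1$. Next choose $\tau_*$ so large that $\lambda(\tau_*)\le1$ and $\lambda(\tau_*)C'_sM\le1$. Finally take $\delta_*$ so small that $M^2\delta_*\le1$ and $C_s(C_s'+C_s'')M\delta_*\le\frac12$. Both bounds in (3.9) then improve by a factor of two. By continuity and Theorem 1(i), the solution exists and obeys them for all $\tau\ge\tau_*$.

Theorem 1(ii) carries small initial data through all earlier singularities to $\tau_*$, and bounds $\delta_*$ by a constant times their size. By (3.5) and (3.10), $w$ converges uniformly. By (2.16) and (3.4),

$$R=H^2\big[12-6\epsilon+O(|u|)\big].$$

The length of any causal curve to the future of the initial slice is at most $\int\sup_xN\,d\phi\le2(t_+-t_0)$. We conclude:

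**Theorem 4.** *Let $\dot H$ be locally absolutely continuous, assume (3.3), and choose $\sigma$ and $\bar\chi$ as above. There is an integer $s$ such that all clock data at a sufficiently small $H^s$ distance $\delta$ from the background have a unique solution for $t_0\le t(\phi)<t_+$. The conclusions of Theorem 3 hold on every compact subinterval. Moreover,*

$$\|u\|_\infty=O(\delta\,a^{-c/2}),$$

*and $a^{-2}h$ converges uniformly to a Riemannian metric. If $t_+<\infty$ and $H\to\infty$, the perturbed universe ends in a Big Rip: its volume diverges, $R\to\infty$ uniformly, and every causal curve has finite future length.*

In particular, consider the history of section 3.3 of [9],

$$H=c_0+b_0|t_s-t|^\alpha+d_0(t_B-t)^{-r},\qquad \alpha>1,\quad r>1,\quad d_0>0,\quad t_s<t_B,$$

with either branch of the middle term. As $t\to t_B$ we have $a\to\infty$ and $(\epsilon,\beta)\to(0,0)$, so (3.3) holds. The entire scenario, from the Type IV singularity to the Big Rip, is therefore nonlinearly stable in the model (3.2).

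Condition (3.3) also covers $r=1$, for which $(\epsilon,\beta)\to(-1/d_0,\,2/d_0)$, as well as the Little Rip $H\propto e^t$ and accelerating power laws.

### 3.3 The Barrow–Graham model

No ghost is needed when the phantom divide is not crossed. Consider one canonical field with

$$V=A|\phi|^n,\qquad A>0,$$

where $n>0$ is not an integer. This is the model of [7], extended evenly to $\phi<0$. It is the case $\chi\equiv0$ of section 2.

For any expanding flat FRW solution, $-3H^2\le\dot H\le0$, so $H$ stays positive. At a zero of $\phi$ we have $\dot\phi^2=6H^2>0$. The zeros are therefore simple, and a compact time interval contains finitely many of them.

Cover such an interval by overlapping segments on which, alternately, $\phi\ne0$ and $\dot\phi\ne0$. On the first kind the potential is smooth and (S) applies. On the second kind Theorem 1 applies, with $\phi$ or $-\phi$ as the clock. On each overlap, the argument following Theorem 1 transfers smooth convergence of data from one segment to the next. After finitely many steps, Theorem 2 gives the following.

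**Corollary 5.** *Take any expanding flat FRW solution of this model, on a compact time interval with $\phi\neq0$ at its endpoints. All smooth data that satisfy the constraints and are sufficiently close in $C^\infty$ to its initial data evolve through the same number of zeros of $\phi$. Each zero occurs on a spacelike hypersurface, across which the clock solution is unique and (2.17) holds with $k=\lfloor n\rfloor$. The final data converge smoothly to the FRW data as the initial data do.*

This proves the stability expected in [7] and determines the continuation beyond $\phi=0$ for the even potential. It includes the range $0<n<1$, where the force is unbounded.

## 4 An unstable Type IV singularity

For completeness, we show that the hypothesis on $\dot H$ cannot be replaced by Hölder continuity.

For one canonical field, a Fourier mode of the linear curvature perturbation on the slices of constant $\phi$ obeys [23]

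$$(z^2\zeta')'+k^2z^2\zeta=0,\qquad z=a\dot\phi/H .$$

Here $k$ is the wavenumber, and primes denote derivatives with respect to conformal time $y$. Put $z=e^\psi$, $z\zeta=r\cos\vartheta$ and $z\zeta'=-kr\sin\vartheta$. Then

$$(\ln r)'=\psi'\cos2\vartheta,\qquad \vartheta'=k-\psi'\sin2\vartheta . \tag{4.1}$$

The change of $\ln r$ is at most the total variation of $\psi$, for every $k$. We shall let this variation diverge through a sequence of resonant bursts.

Fix a smooth $\pi$-periodic function $f(\vartheta)$ that vanishes near multiples of $\pi$ and satisfies $\int_0^\pi f_\vartheta\cos2\vartheta\,d\vartheta=1$. Let $P=\int_0^\pi|f_\vartheta|\,d\vartheta$. For an integer $M$ and a small $\varepsilon>0$, define a burst parametrically by

$$\psi=\varepsilon f(\vartheta),\qquad k\frac{dy}{d\vartheta}=1+\varepsilon f_\vartheta\sin2\vartheta,\qquad 0\le\vartheta\le M\pi .$$

The second equation of (4.1) then holds exactly. The first shows that this solution is amplified by $e^{\varepsilon M}$. The burst lasts at most $2\pi M/k$ and has total variation $P\varepsilon M$. On it $|\psi|\le C\varepsilon$, and $\max|\psi'|$ is comparable to $\varepsilon k$.

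Let $L$ be a large power of two. Starting at $y=0$, place bursts $j=1,2,\dots$ one after another, with

$$\ell_j=L^j,\qquad k_j=2^{\ell_j},\qquad M_j=k_j/\ell_j,\qquad \varepsilon_j=\ell_j^3/k_j .$$

They accumulate at a time $y_s\le2\pi/(L-1)$, after which we set $\psi=0$.

The function $\psi$ is smooth for $y\ne y_s$, and $\psi'$ is unbounded because $\varepsilon_jk_j=\ell_j^3$. For each $\varkappa<1$, the $C^\varkappa$ norm of the $j$th burst is at most $C\ell_j^3k_j^{\varkappa-1}$, which is bounded in $j$. Hence $\psi$ is Hölder continuous with every exponent below one.

To obtain a background with this $z$, solve

$$a'=a^2H,\qquad H'=-\frac{z^2H^2}{2a},\qquad a(0)=H(0)=1 .$$

For large $L$ the solution exists beyond $y_s$, with $a,H>0$. Set $\dot\phi=zH/a>0$, and define $V(\phi)=3H^2+\dot H$. This is a single-field FRW solution with

$$\dot H=-\frac{z^2H^2}{2a^2}.$$

Thus $\dot H$ is Hölder continuous and $\ddot H$ is unbounded at $y_s$, which is a Type IV singularity of order zero.

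For the wavenumber $k_j$, take the solution that is resonant in burst $j$, normalized by $r(0)=e^{-\ell_j^2/4}$. For large $L$, the earlier bursts reduce $\ln r$ by at most $P\sum_{i<j}\ell_i^2\le\ell_j^2/2$. Its own burst increases $\ln r$ by $\ell_j^2$. At the end of that burst $z=1$ and $\sin\vartheta=0$, so

$$|\zeta_j|=r\ge e^{\ell_j^2/4}.$$

Since $e^{\ell_j^2/4}$ grows faster than any power of $k_j$, the sum $\sum_j\zeta_j(y)\cos(k_jx^1)$ is smooth for $y<y_s$ but has no Sobolev bound up to $y_s$. This proves:

**Proposition 6.** *There is a canonical single-field FRW solution with $\dot\phi>0$ and a Type IV singularity, such that $\dot H$ and $V$ are Hölder continuous with every exponent below one. It has a linear curvature perturbation with smooth initial data that becomes unbounded in every $H^s(\mathbb T^3)$, $s\in\mathbb R$, as the singularity is approached.*

## 5 Conclusions

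We have shown that a Type IV singularity is crossed uniquely and stably when the field that carries it keeps moving and its force is integrable. Under arbitrary small inhomogeneous perturbations the singularity remains on a spacelike hypersurface and keeps its exponent. Two fields suffice to meet these conditions for every history with locally absolutely continuous $\dot H$.

This replaces the homogeneous linear argument of [9] by a nonlinear theorem, valid through the phantom divide and up to the Big Rip. The same theorem establishes the stability of singular inflation [7]. Neither condition can simply be dropped: fields that come to rest can lose uniqueness, and a merely Hölder continuous potential can amplify linear perturbations without bound.

The results are classical, and they do not address the quantum instability of ghosts [24]. The size of the allowed perturbations depends on the history, and no additional matter has been included. Potentials that are singular in both fields, and the corresponding problem in $F(R)$ gravity, are left for future work.
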